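\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title[Star--Triangle Bounds for SEP with Several Reservoirs]{Star--Triangle Bounds for the Currents of the Symmetric Exclusion Process with Several Reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{abds}, it was argued that the current statistics of the symmetric exclusion process between two macroscopic reservoirs depend on the domain only through its conductance, and it was asked what becomes of this universality with more reservoirs. In this work, we answer that question. For any number of reservoirs, the limiting joint cumulant generating function of the currents lies between two functions of the conductance matrix alone. The lower one corresponds to joining the reservoirs in pairs by independent wires. It is exact for all domains if and only if an explicit matrix, built from the densities and the counting fields, has rank at most two. For three reservoirs, the bounds are the generating functions of the electrically equivalent triangle and star, and every intermediate value is approached by some domains. Finally, for simply connected planar domains with one boundary contact per reservoir, universality holds: the conductance matrix determines the generating function.
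\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

The statistics of the current carried by a particle system in contact with reservoirs are a basic object of non-equilibrium Statistical Mechanics. The standard example is the symmetric exclusion process: particles perform random walks on a graph, jumps onto occupied sites are suppressed, and each reservoir tries to impose its own density on the neighbouring sites. For a long segment between two reservoirs, the cumulant generating function of the current was found in \cite{ddr,bd04}. It equals the conductance of the segment times $\arcsinh^2\sqrt\omega$, where $\omega$ is an explicit function of the two densities and of the counting field.

Using macroscopic fluctuation theory \cite{bdgjl}, Akkermans, Bodineau, Derrida and Shpielberg \cite{abds} obtained the same formula for a domain of any shape and dimension, see also \cite{jsp}. The last of their open questions is whether this generalizes to more than two reservoirs at unequal densities. Recently, Bodineau and Derrida \cite{bd26} gave a heuristic answer when the contacts are much smaller than the domain, and stated that the case of several reservoirs of macroscopic size remains open. For second moments, some information comes from the theory of shot noise. The covariance of the currents is an integral of products of harmonic functions, which depends on the geometry but satisfies some universal relations and inequalities \cite{bb,sl}.

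In this paper, we solve the problem for the exclusion process, at the level of the whole generating function. With $r$ reservoirs, the conductance becomes a matrix $(C_{ij})$, which determines the mean currents. The question is how much it says about their fluctuations.

For any $r$, we prove a lower and an upper bound that involve the domain only through $(C_{ij})$. The lower bound is the sum over pairs of the two-reservoir formula, and we find all values of the parameters for which this sum is exact in every domain.

For $r=3$, we determine the range of possible generating functions. Electrically, a domain with three contacts cannot be told apart from a triangle of wires, nor from a star of wires. We show that the triangle has the smallest generating function, that the star has the largest one, and that all values in between can be approached. This holds for all densities and all counting fields.

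Lastly, if the domain is planar and simply connected and each reservoir touches one arc of its boundary, then the conductance matrix does determine the generating function, for any $r$.

Let us comment on the methods. The argument of \cite{abds} writes the optimal profiles as functions of a single harmonic function, which is in general impossible for $r\geq3$. We view instead the pair formed by the density and its conjugate field as a map into a Lorentzian surface of constant curvature. This symmetry is well known \cite{tkl}, and our equation \eqref{bal} is the counterpart of the conservation law in the circuit theory of Nazarov and Bagrets \cite{nb}. Our main step is a monotonicity formula under dilations of that surface, from which both bounds follow. For a single geodesic it is a curvature comparison in the spirit of \cite{ah,ab}, and for a single vertex our lower bound is a Lorentzian analogue of an inequality of Lang and Schroeder \cite{ls}. As noted in \cite{bd26}, the macroscopic variational formula itself had not been derived for general domains, so we also prove it, with the long time limit taken first (for the torus, see \cite{bgl}). There we use the theory of negative dependence of \cite{bbl} and a replacement lemma of the usual kind \cite{kl}.

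Section~\ref{s2} contains the statements. In Section~\ref{s3} we prove the bounds for finite networks of wires, and in Section~\ref{s4} we carry them over to the particle system. Section~\ref{s5} shows that they are sharp, and Section~\ref{s6} treats planar domains. Quoted results are gathered in the Appendix.

\section{Statement of results}\label{s2}

Fix integers $d\geq2$ and $r\geq2$, densities $\rho\in(0,1)^r$ and counting fields $\lambda\in\bb R^r$. Write $R=\{1,\dots,r\}$ and $\chi(u)=u(1-u)$.

A \emph{conductor} is a bounded connected Lipschitz domain $D\subset\bb R^d$, together with nonempty Lipschitz subdomains $D_1,\dots,D_r$ having disjoint closures. The set $D\setminus\bigcup_i\overline{D_i}$ is its \emph{bulk}. For $b\in\bb R^r$, let $H(b)$ be the set of $f\in H^1(D)$ such that $f=b_i$ a.e.\ on $D_i$ for all $i$. The \emph{conductance matrix} $C=C(D)$, which is symmetric and has non-negative entries, is defined by
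\begin{equation}\label{cond}
\min_{f\in H(b)}\int_D|\nabla f|^2\;=\;\sum_{i<j}C_{ij}(b_i-b_j)^2\,.
\end{equation}
We put $|C|=\sum_{i<j}C_{ij}$.

Join two nearest neighbours of $D\cap N^{-1}\bb Z^d$ by a bond if the segment between them lies in $D$, and keep the connected component containing the lattice points of a fixed ball in $D$. Identify all its points in $D_i$ to a single vertex $i$, and delete loops. This gives a graph $G_N$ with vertex set $V\cup R$. We call the elements of $V$ \emph{sites}, and denote by $c_{xy}$ the number of bonds between $x$ and $y$. We always take $N$ so large that every $D_i$ is reached and no bond joins two reservoirs. The \emph{exclusion process with reservoirs} is the Markov process on $\{0,1\}^V$ with generator
\begin{equation}\label{gen}
\begin{split}
(\mc L_Nf)(\eta)\;=\;&\sum_{\{x,y\}\subset V}c_{xy}\,[f(\eta^{x,y})-f(\eta)]\\
&+\sum_{x\in V}\sum_{i\in R}c_{xi}\big\{\rho_i(1-\eta(x))+(1-\rho_i)\eta(x)\big\}[f(\eta^x)-f(\eta)]\,,
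\end{split}
\end{equation}
where $\eta^{x,y}$ has the values at $x$ and $y$ swapped and $\eta^x$ has the value at $x$ flipped. Let $Q_i(t)$ be the number of particles created minus the number removed by reservoir $i$ up to time $t$. The joint cumulant generating function is
\begin{equation*}
\Lambda_N\;:=\;\lim_{t\to\infty}\frac1t\log\bb E\Big[\exp\sum_{i\in R}\lambda_iQ_i(t)\Big]\,.
\end{equation*}
As a function of $\lambda$, it is the Legendre transform of the large deviations rate function of $Q(t)/t$. We omit $\rho$ and $\lambda$ from the notation. Define
\begin{equation}\label{FD}
\mc A(u,\vp)\,:=\,\int_D\big\{\nabla u\cdot\nabla\vp+\chi(u)|\nabla\vp|^2\big\}\,,\qquad
\mc F_D\,:=\sup_{\substack{u\in H(\rho)\\ 0\leq u\leq1}}\;\inf_{\vp\in H(\lambda)}\mc A(u,\vp)\,.
\end{equation}
This is the Hamiltonian form of the additivity principle of \cite{bd04,bdgjl}.

\begin{proposition}[Macroscopic limit]\label{limit}
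For every conductor, $\lim_{N}N^{2-d}\Lambda_N=\mc F_D$. Moreover, the supremum in \eqref{FD} is attained at some $u$ with $\int_D|\nabla u|^2\leq K|C|$, where $K$ depends only on $\rho$ and $\lambda$.
\end{proposition}

To state the bounds, let $\bb S=(0,1)\times\bb R$ and $p_i=(\rho_i,\lambda_i)\in\bb S$. For $p=(u,\vp)$ and $q=(u',\vp')$ in $\bb S$, set
\begin{equation}\label{omega}
\omega_{pq}\;=\;\omega(p,q)\;:=\;u(1-u')\big(e^{\vp-\vp'}-1\big)+u'(1-u)\big(e^{\vp'-\vp}-1\big)\,.
\end{equation}
Note that $1+\omega_{pq}=(1-u+ue^{\vp-\vp'})(1-u'+u'e^{\vp'-\vp})>0$. Let $F$ be the analytic function on $(-1,\infty)$ equal to $\arcsinh^2\sqrt\omega$ for $\omega\geq0$ and to $-\arcsin^2\sqrt{-\omega}$ for $\omega\leq0$. For $o,p,q\in\bb S$, define
\begin{align}
W(p,q)&\;:=\;F(\omega_{pq})\,,\notag\\
W_o(p,q)&\;:=\;F(\omega_{op})+F(\omega_{oq})+F'(\omega_{op})F'(\omega_{oq})\big[\omega_{pq}-\omega_{op}-\omega_{oq}-2\omega_{op}\omega_{oq}\big]\,.\label{Wo}
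\end{align}

\begin{theorem}\label{bounds}
For every conductor $D$ with conductance matrix $C$,
\begin{equation}\label{eqbounds}
\sum_{i<j}C_{ij}\,W(p_i,p_j)\;\leq\;\mc F_D\;\leq\;\inf_{o\in\bb S}\,\sum_{i<j}C_{ij}\,W_o(p_i,p_j)\,.
\end{equation}
\end{theorem}

For $r=2$, the choice $o=p_1$ makes the two sides equal, and we recover the formula of \cite{abds}. The next result says exactly how far that formula extends. For $p=(u,\vp)\in\bb S$, let
\begin{equation*}
n(p)\;:=\;\big(1-2u,\;ue^{\vp},\;(1-u)e^{-\vp}\big)\in\bb R^3\,.
\end{equation*}

\begin{theorem}\label{rank}
The identity $\mc F_D=\sum_{i<j}C_{ij}(D)W(p_i,p_j)$ holds for all conductors in $\bb R^d$ if and only if $n(p_1),\dots,n(p_r)$ span a space of dimension at most two.
\end{theorem}

Now let $r=3$, and fix positive numbers $C_{12},C_{13},C_{23}$. The electrically equivalent star has legs of conductance
$c_i=(C_{12}C_{13}+C_{12}C_{23}+C_{13}C_{23})/C_{jk}$, where $\{i,j,k\}=\{1,2,3\}$. Define
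\begin{equation*}
\mc F_\triangle\;:=\;\sum_{i<j}C_{ij}W(p_i,p_j)\,,\qquad
\mc F_Y\;:=\;\sup_{0<u<1}\,\inf_{\vp\in\bb R}\;\sum_{i=1}^3c_i\,W\big((u,\vp),p_i\big)\,.
\end{equation*}
Both quantities are homogeneous of degree one in $C$.

\begin{theorem}\label{three}
Assume that $r=3$.
\begin{enumerate}
\item[(a)] Every conductor with conductance matrix $C$ satisfies $\mc F_\triangle\leq\mc F_D\leq\mc F_Y$.
\item[(b)] For every $s\in[\mc F_\triangle,\mc F_Y]$, there are conductors $D^k\subset\bb R^d$ with connected bulk and numbers $\kappa_k>0$ such that $\kappa_kC(D^k)\to C$ and $\kappa_k\mc F_{D^k}\to s$.
\item[(c)] If $n(p_1),n(p_2),n(p_3)$ are linearly independent, then $\mc F_\triangle<\mc F_Y$, and there are conductors $D,D'\subset\bb R^d$ with $C(D)=C(D')$ and $\mc F_D\neq\mc F_{D'}$.
\end{enumerate}
\end{theorem}

To give an idea of the size of the gap, take $C_{ij}=1$ and let $\rho\to(1,0,0)$. The second derivative in $\lambda_2$ at $\lambda=0$ then tends to $1/3$ for $\mc F_\triangle$ and to $5/9$ for $\mc F_Y$. For $r\geq4$, our proof shows that the upper bound in \eqref{eqbounds} is asymptotically attained when $C$ is the conductance matrix of a star. We do not claim that it is optimal for other matrices.

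We call a conductor in $\bb R^2$ \emph{simple} if its bulk $\Omega$ is a Jordan domain and the sets $\Gamma_i=\overline\Omega\cap\overline{D_i}$ are non-degenerate arcs of $\partial\Omega$, numbered counterclockwise.

\begin{theorem}\label{planar}
Let $d=2$ and let $r$ be arbitrary. If $D$ and $D'$ are simple conductors and $C(D)=C(D')$, then $\mc F_D=\mc F_{D'}$ for all $\rho$ and $\lambda$.
\end{theorem}

\section{Networks of wires}\label{s3}

In this section we prove the analogue of Theorem~\ref{bounds} for networks. A \emph{network} $G$ is a finite connected graph with vertex set $V\cup R$ and positive conductances $c_{xy}$ on its edges. The symbol $\sum_{xy}$ denotes a sum over unoriented edges. The matrix $C(G)$ is defined as in \eqref{cond}, with the energy $\sum_{xy}c_{xy}(f(x)-f(y))^2$. For $u\in(0,1)^V$ and $\vp\in\bb R^V$, write $p_x=(u_x,\vp_x)$, keep the given points $p_i=(\rho_i,\lambda_i)$ at the reservoirs, and set
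\begin{equation}\label{FG}
S(u,\vp)\;:=\;\sum_{xy}c_{xy}W(p_x,p_y)\,,\qquad \mc F_G\;:=\;\sup_u\,\inf_\vp\,S(u,\vp)\,.
\end{equation}

\subsection{Some auxiliary results}
Endow $\bb S$ with the Lorentzian metric
\begin{equation}\label{metric}
g\;=\;du\,d\vp+\chi(u)\,d\vp^2\;=\;\chi(u)\,d\vp\,d\zeta\,,\qquad\text{where }\zeta:=\vp+\log\frac u{1-u}\,.
\end{equation}
The coordinates $(\vp,\zeta)$ range over all of $\bb R^2$. We write $g(v,w)$ for the bilinear form and $g(v)=g(v,v)$. On $\bb R^3$, consider the form $\langle n,n'\rangle=n_0n_0'+2n_1n_2'+2n_2n_1'$. The map $p\mapsto n(p)$ identifies $\bb S$ with the part of the quadric $\langle n,n\rangle=1$ where $n_1,n_2>0$, and from now on we write $p$ for $n(p)$. Direct computations give
\begin{equation}\label{quadric}
\langle p,q\rangle\;=\;1+2\omega_{pq}\,,\qquad g(v,w)\;=\;-\tfrac14\langle v,w\rangle\,.
\end{equation}

Let $\Ch(a)=\cosh\sqrt a$ and $\Sh(a)=\sinh\sqrt a/\sqrt a$. These are entire functions, and $\Ch(a)^2-a\Sh(a)^2=1$. Since $\Sh(a)=\prod_{k\geq1}(1+a/k^2\pi^2)$, both $\Sh$ and $\Sh'$ are positive on $(-\pi^2,\infty)$. The exponential map of the quadric is
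\begin{equation}\label{exp}
\exp_pv\;=\;\Ch(4g(v))\,p+\Sh(4g(v))\,v\,,\qquad\langle p,v\rangle=0\,.
\end{equation}
Given $p,q\in\bb S$, put $a=4W(p,q)$. Then $a>-\pi^2$ and $\Ch(a)=1+2\omega_{pq}$, and differentiating this identity gives $F'(\omega_{pq})=1/\Sh(a)$. Define
\begin{equation}\label{log}
\log_pq\;:=\;F'(\omega_{pq})\,\big(q-\langle p,q\rangle\,p\big)\,.
\end{equation}
This vector is tangent at $p$ and depends smoothly on $(p,q)$. From \eqref{quadric}--\eqref{log} and \eqref{Wo},
\begin{equation}\label{ident}
\exp_p\log_pq=q\,,\qquad g(\log_pq)=W(p,q)\,,\qquad g(\log_op-\log_oq)=W_o(p,q)\,.
\end{equation}

\begin{lemma}\label{geo}
The geodesic $\gamma_{pq}(s)=\exp_p(s\log_pq)$, $0\leq s\leq1$, stays in $\bb S$, and both $\vp$ and $\zeta$ are monotone along it.
\end{lemma}
\begin{proof}
By the addition formula for $\sinh$,
\begin{equation*}
\Sh(a)\,\gamma_{pq}(s)\;=\;(1-s)\Sh\big((1-s)^2a\big)\,p+s\Sh(s^2a)\,q\,.
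\end{equation*}
The coefficients are non-negative and not both zero, so the last two coordinates stay positive. By \eqref{metric}, $\chi(u)\dot\vp\dot\zeta=W(p,q)$ along the geodesic. If this constant is not zero, then neither $\dot\vp$ nor $\dot\zeta$ vanishes. If it is zero and $p\neq q$, then exactly one of them vanishes at each time, and by continuity it is always the same one.
\end{proof}

In particular, $\log_o$ is a diffeomorphism from $\bb S$ onto a star-shaped open subset of the tangent plane at $o$. Denote the energy of a path $(u,\vp)$ by
\begin{equation*}
\mf a(u,\vp)\;:=\;\int_0^1\big\{\dot u\dot\vp+\chi(u)\dot\vp^2\big\}\,ds\,.
\end{equation*}
The energy of $\gamma_{pq}$ is $W(p,q)$. The first variation of the energy at a geodesic consists of boundary terms only, which therefore coincide with the differential of $W$. In particular,
\begin{equation}\label{firstvar}
\text{the differential of }W(\cdot,q)\text{ at }p\text{ is }\;\xi\mapsto-2g(\log_pq,\xi)\,.
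\end{equation}
We write $\partial_uW$ and $\partial_\vp W$ for the partial derivatives with respect to the first point.

\begin{lemma}\label{wire}
Write $\gamma_{pq}=(u^*,\vp^*)$. For all $H^1$ paths $u:[0,1]\to[0,1]$ and $\vp:[0,1]\to\bb R$,
\begin{align}
\mf a(u,\vp^*)&\;\leq\;W(p,q)+\partial_uW(p,q)\,(u-u^*)(0)+\partial_uW(q,p)\,(u-u^*)(1)\,,\label{tanu}\\
\mf a(u^*,\vp)&\;\geq\;W(p,q)+\partial_\vp W(p,q)\,(\vp-\vp^*)(0)+\partial_\vp W(q,p)\,(\vp-\vp^*)(1)\,.\label{tanphi}
\end{align}
The function $W$ is jointly concave in the two densities and jointly convex in the two fields. For $p=(u,\vp)$ and $q=(u',\vp')$,
\begin{equation}\label{quadlow}
\omega_{pq}\;\geq\;W(p,q)\;\geq\;(u-u')(\vp-\vp')+\min\{\chi(u),\chi(u')\}\,(\vp-\vp')^2\,.
\end{equation}
\end{lemma}
\begin{proof}
The functional $\mf a(\cdot,\vp^*)$ is concave and $\mf a(u^*,\cdot)$ is convex. Inequalities \eqref{tanu} and \eqref{tanphi} compare them with their tangents at the geodesic.

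Change the two densities while keeping the two fields, and let $(\tilde u,\tilde\vp)$ be the new geodesic. By \eqref{tanphi} applied to it, the new value of $W$ is at most $\mf a(\tilde u,\vp^*)$. By \eqref{tanu}, $W$ thus lies below its tangent planes in the densities, so it is concave in them. Convexity in the fields follows in the same way.

The first inequality in \eqref{quadlow} is $F(\omega)\leq\omega$. For the second, apply \eqref{tanu} to the affine path from $u$ to $u'$, and use the concavity of $\chi$ and the Cauchy--Schwarz inequality.
\end{proof}

We say that a configuration $(p_x)_{x\in V}$ is \emph{balanced} if
\begin{equation}\label{bal}
\sum_yc_{xy}\log_{p_x}p_y\;=\;0\qquad\text{for all }x\in V\,.
\end{equation}
By \eqref{firstvar}, this means that it is a critical point of $S$.

\begin{lemma}\label{exist}
There is a balanced configuration all of whose points lie in the smallest coordinate rectangle of the $(\vp,\zeta)$-plane containing $p_1,\dots,p_r$. Every balanced configuration $(u^*,\vp^*)$ satisfies
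\begin{equation}\label{saddle}
S(u,\vp^*)\;\leq\;S(u^*,\vp^*)\;=\;\mc F_G\;\leq\;S(u^*,\vp)\qquad\text{for all }u,\vp\,.
\end{equation}
\end{lemma}
\begin{proof}
Let all points lie in the rectangle. By Lemma~\ref{geo}, if one coordinate of $p_x$ takes its smallest (largest) allowed value, then the corresponding component of the left hand side of \eqref{bal} is non-negative (non-positive). The Poincar\'e--Miranda Theorem gives a solution of \eqref{bal}. By Lemma~\ref{wire}, $S$ is concave in $u$ and convex in $\vp$, so every critical point is a saddle point.
\end{proof}

Limits in $\bb S^V$ of balanced configurations are balanced. Hence $\mc F_G$ is a continuous function of $p_1,\dots,p_r$ and of the conductances, also when some conductances tend to zero and the graph stays connected.

\subsection{Main estimate}
Fix $o\in\bb S$, and define the dilations with centre $o$ by
\begin{equation*}
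p^t\;:=\;\exp_o(t\log_op)\,.
\end{equation*}
This point belongs to $\bb S$ for $0\leq t\leq1$, and also for $t$ slightly larger than $1$.

\begin{lemma}\label{main}
For all $p,q\in\bb S$,
\begin{equation}\label{dil}
\frac d{dt}\Big|_{t=1}W(p^t,q^t)\;\leq\;2\,W(p,q)\,.
\end{equation}
Moreover, $W(p,q)\leq W_o(p,q)$, with equality if and only if $o,p,q$ are linearly dependent in $\bb R^3$.
\end{lemma}
\begin{proof}
We use the coordinate $v=\log_op$. Denote by $g_v$ the metric at $v$ in this coordinate, and by $g=g_0$ the metric of the tangent plane at $o$. Let $a=4g(v)$ and
\begin{equation*}
J(v,\xi)\;:=\;g(v,\xi)^2-g(v)g(\xi)\,.
\end{equation*}
Since $g$ has signature $(1,1)$, we have $J\geq0$, and $J=0$ exactly when $v$ and $\xi$ are linearly dependent. If $a\neq0$, split $\xi$ into a multiple of $v$ and an orthogonal part $\xi^\perp$, for which $g(\xi^\perp)=-4J/a$. By \eqref{exp}, the differential of $\exp_o$ preserves $g$ in the radial direction and sends $\xi^\perp$ to $\Sh(a)\xi^\perp$, which is orthogonal to the image of $v$. Therefore
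\begin{equation*}
g_v(\xi)\;=\;g(\xi)-\frac{4(\Sh(a)^2-1)}{a}\,J(v,\xi)\,,
\end{equation*}
and this extends to $a=0$ by continuity.

Let $v(s)$ be the coordinate of $\gamma_{pq}(s)$ and let $a(s)=4g(v(s))$. By Lemma~\ref{geo}, $a(s)>-\pi^2$. The curve $s\mapsto tv(s)$ joins $p^t$ to $q^t$, and its energy is
\begin{equation*}
t^2\int_0^1\Big\{g(\dot v)-\frac{4(\Sh(t^2a)^2-1)}{a}\,J(v,\dot v)\Big\}\,ds\,.
\end{equation*}
At $t=1$ this curve is a geodesic, so its energy has the same derivative as $W(p^t,q^t)$. Thus
\begin{equation}\label{defect}
\frac d{dt}\Big|_{t=1}W(p^t,q^t)\;=\;2W(p,q)-16\int_0^1\Sh(a)\Sh'(a)\,J(v,\dot v)\,ds\,,
\end{equation}
which proves \eqref{dil}.

Applying \eqref{dil} to the pairs $(p^t,q^t)$, we see that $t^{-2}W(p^t,q^t)$ is non-increasing on $(0,1]$. We have $\omega_{pq}=-\frac14\langle p-q,p-q\rangle$, $F(\omega)=\omega+O(\omega^2)$ and $p^t=o+t\log_op+O(t^2)$. By \eqref{ident}, the limit of $t^{-2}W(p^t,q^t)$ as $t\downarrow0$ is therefore $W_o(p,q)$. Hence $W\leq W_o$.

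By \eqref{log}, $v(s)$ is a positive multiple of the projection of $\gamma_{pq}(s)$ onto $o^\perp$, and $\gamma_{pq}$ lies in the span of $p$ and $q$. If $o,p,q$ are dependent, this span projects into a line. Then $J(v,\dot v)$ vanishes identically, for every pair $(p^t,q^t)$, and $W=W_o$. If they are independent, the projection is injective on this span. Then $v(0)$ and $\dot v(0)$ are independent, the integral in \eqref{defect} is positive, and $W<W_o$.
\end{proof}

\subsection{The bounds for a network}

\begin{proposition}\label{netbounds}
For every network $G$ with conductance matrix $C$ and every $o\in\bb S$,
\begin{equation*}
\sum_{i<j}C_{ij}W(p_i,p_j)\;\leq\;\mc F_G\;\leq\;\sum_{i<j}C_{ij}W_o(p_i,p_j)\,.
\end{equation*}
\end{proposition}
\begin{proof}
We begin with the lower bound. Take a balanced configuration. Write $\Delta f(x)=\sum_yc_{xy}(f(y)-f(x))$, and let
\begin{equation*}
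f_i(x)\;:=\;W(p_i,p_x)\,,\qquad e(x)\;:=\;\sum_yc_{xy}W(p_x,p_y)\,.
\end{equation*}
By Lemma~\ref{main} with centre $p_x$, and by \eqref{ident},
\begin{equation*}
f_i(y)\;\leq\;f_i(x)+W(p_x,p_y)-2g\big(\log_{p_x}p_i,\log_{p_x}p_y\big)\,.
\end{equation*}
Multiply by $c_{xy}$ and sum over $y$. For $x\in V$, the last term disappears by \eqref{bal}, and we get $\Delta f_i(x)\leq e(x)$. Also $\Delta f_i(i)=e(i)$, because $f_i(i)=0$.

Let $h_i$ be the function that is harmonic on $V$, equal to $1$ at $i$ and equal to $0$ at the other reservoirs. Then $h_i\geq0$, $\sum_ih_i=1$, and $\Delta h_i(j)=C_{ij}$ for $j\neq i$. Since $\Delta$ is symmetric,
\begin{equation*}
\sum_{j\neq i}C_{ij}W(p_i,p_j)\;=\;\sum_{x\in V\cup R}f_i(x)\Delta h_i(x)\;=\;\sum_{x\in V\cup R}h_i(x)\Delta f_i(x)\;\leq\;\sum_{x\in V\cup R}h_i(x)e(x)\,.
\end{equation*}
Summing over $i$ gives the lower bound, because $\sum_xe(x)=2\mc F_G$.

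We turn to the upper bound. Let $S_t$ and $\Phi(t)$ be the function $S$ and the value $\mc F_G$ when the reservoir points are $p_1^t,\dots,p_r^t$. We claim that
\begin{equation}\label{mono}
t\mapsto t^{-2}\Phi(t)\quad\text{is non-increasing on }(0,1]\,.
\end{equation}
Fix $s\in(0,1)$, and choose $t_k\downarrow s$ along which the difference quotients of $\Phi$ tend to the upper right Dini derivative $D^+\Phi(s)$. Let $(u^k,\vp^k)$ be balanced configurations for $S_{t_k}$, as given by Lemma~\ref{exist}. Along a subsequence, they converge to a balanced configuration $(u,\vp)$ for $S_s$. By \eqref{saddle},
\begin{equation*}
\Phi(t_k)-\Phi(s)\;\leq\;S_{t_k}(u^k,\vp)-S_s(u^k,\vp)\,,
\end{equation*}
so that $D^+\Phi(s)\leq\partial_tS_t(u,\vp)|_{t=s}$. In this derivative only the reservoir points are dilated, by the factor $t/s$. Since $(u,\vp)$ is a critical point of $S_s$, the derivative is unchanged if the points $p_x$, $x\in V$, are dilated by the same factor. We may then apply \eqref{dil} on every edge, and obtain $D^+\Phi(s)\leq2\Phi(s)/s$. As $\Phi$ is continuous, \eqref{mono} follows.

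It remains to let $t\downarrow0$. The points $p_x$ provided by Lemma~\ref{exist} for $S_t$ are within distance $O(t)$ of $o$. So the vectors $w_x=t^{-1}\log_op_x$, $x\in V$, are bounded. Put $w_i=\log_op_i$ for $i\in R$. By \eqref{exp} and \eqref{log}, equation \eqref{bal} reads $\Delta w(x)=O(t)$, and
\begin{equation*}
t^{-2}\Phi(t)\;=\;\sum_{xy}c_{xy}\,g(w_x-w_y)+O(t)\,.
\end{equation*}
Thus $w$ converges to the harmonic extension of its values on $R$. Writing $g$ as a difference of two squares and using the definition of $C$, we find that $t^{-2}\Phi(t)$ tends to $\sum_{i<j}C_{ij}\,g(w_i-w_j)$. By \eqref{ident} and \eqref{mono}, this is the upper bound.
\end{proof}

We record the case of a star, with one central vertex joined to each reservoir $i$ by a conductance $c_i$. Here $C_{ij}=c_ic_j/\sum_kc_k$. Let $o$ be a balanced position of the centre, and let $v_i=\log_op_i$. Since $\sum_ic_iv_i=0$,
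\begin{equation}\label{star}
\mc F_{\rm star}\;=\;\sum_ic_i\,g(v_i)\;=\;\sum_{i<j}C_{ij}\,g(v_i-v_j)\;=\;\sum_{i<j}C_{ij}W_o(p_i,p_j)\,.
\end{equation}
If $p_1,\dots,p_r$ span $\bb R^3$, then $o,p_i,p_j$ are independent for some $i,j$, and Lemma~\ref{main} gives
\begin{equation}\label{strict}
\mc F_{\rm star}\;>\;\sum_{i<j}C_{ij}W(p_i,p_j)\,.
\end{equation}

\section{The macroscopic limit and Proof of Theorem~\ref{bounds}}\label{s4}

The goal of this section is to show that $N^{2-d}\Lambda_N$ and $N^{2-d}\mc F_{G_N}$ both converge to $\mc F_D$. In Section~\ref{s41} we estimate $\Lambda_N$ for fixed $N$. In Section~\ref{s42} we obtain the lower bound on the limit. In Section~\ref{s43} we prove the replacement lemma needed for the upper bound, and in Section~\ref{s44} we conclude.

\subsection{The tilted generator}\label{s41}
Given $\vp\in\bb R^V$, put $\vp_i=\lambda_i$ for $i\in R$. Let $M_\vp$ be the matrix obtained from $\mc L_N$ by multiplying the rate of each move of a particle from $x$ to $y$ by $e^{\vp_x-\vp_y}$, for $x,y\in V\cup R$, while leaving the diagonal unchanged. By the Feynman--Kac formula, $\Lambda_N$ is the Perron eigenvalue of $M_0$. Moreover,
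\begin{equation*}
M_\vp(\eta,\eta')\;=\;e^{\vp\cdot\eta}M_0(\eta,\eta')\,e^{-\vp\cdot\eta'}\,,\qquad\text{where }\vp\cdot\eta=\sum_{x\in V}\vp_x\eta(x)\,.
\end{equation*}
Hence, if $\mf l$ and $\mf r$ are the positive left and right eigenvectors of $M_0$, those of $M_\vp$ are $\mf l(\eta)e^{-\vp\cdot\eta}$ and $\mf r(\eta)e^{\vp\cdot\eta}$, with the same eigenvalue.

Let $\mu$ be a probability measure on $\{0,1\}^V$, and put $m_x=E_\mu[\eta(x)]$, with the convention $\eta(i)=\rho_i$. From \eqref{gen} and \eqref{omega},
\begin{equation}\label{rowsum}
E_\mu[M_\vp1]=\sum_{xy}c_{xy}\Big\{\omega\big((m_x,\vp_x),(m_y,\vp_y)\big)-2\big(\cosh(\vp_x-\vp_y)-1\big)\Cov_\mu\big(\eta(x),\eta(y)\big)\Big\}\,.
\end{equation}

The next proof uses stable polynomials, see the Appendix. For exclusion processes this technique is due to \cite{bbl}; creation and annihilation of particles are considered in \cite{wa}.

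\begin{lemma}\label{lowmicro}
We have $\Lambda_N\geq\mc F_{G_N}$.
\end{lemma}
\begin{proof}
We first check that $\sum_\eta\mf l(\eta)\prod_xz_x^{\eta(x)}$ is stable. Up to a constant, $\mf l$ is the limit of $e^{-t\Lambda_N}\delta_{\eta}e^{tM_0}$ as $t\to\infty$. By Trotter's formula, it suffices to show that the semigroup of each single edge preserves the stability of generating polynomials. For an edge between two sites, this is Lemma~\ref{stable}(ii). For an edge between $x$ and a reservoir $i$, the semigroup maps $f$ to
\begin{equation*}
(1-s)f+s\,(1-\rho_i+\rho_ie^{\lambda_i}z_x)\,f|_{z_x=e^{-\lambda_i}}\,,\qquad s=1-e^{-c_{xi}t}\,.
\end{equation*}
This polynomial is obtained by multiplying $f$ by $1-\rho_i+\rho_ie^{\lambda_i}w$, applying Lemma~\ref{stable}(ii) to the variables $z_x$ and $w$, and setting $w=e^{-\lambda_i}$. So it is stable.

Now fix $u\in(0,1)^V$. Let $\vp$ minimize the coercive function $\sum_\eta\mf l(\eta)e^{-\vp\cdot(\eta-u)}$, and let $\mu$ be the probability measure proportional to $\mf l(\eta)e^{-\vp\cdot\eta}$. Its marginals are $m=u$. Since it is a left eigenvector of $M_\vp$, we have $\Lambda_N=E_\mu[M_\vp1]$. By Lemma~\ref{stable}(iii), the covariances in \eqref{rowsum} are non-positive. With \eqref{quadlow}, this gives $\Lambda_N\geq S(u,\vp)\geq\inf S(u,\cdot)$, and $u$ was arbitrary.
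\end{proof}

For the opposite bound we use the probability measure $\mu_N$ proportional to $\mf l(\eta)\mf r(\eta)$, and we denote its marginals by $m^N$. Given an edge $xy$, consider the pairs $(\eta,\eta')$ such that $\eta'$ results from $\eta$ by moving a particle from $x$ to $y$. For such a pair, let $c_{xy}\alpha$ be $\mu_N(\eta)$ times the rate of this move under $\mc L_N$, and let $c_{xy}\beta$ be $\mu_N(\eta')$ times the rate of the reverse move. With sums running over these pairs, define
\begin{equation*}
\mf D_{xy}\;:=\;\sum\big(\sqrt\alpha-\sqrt\beta\big)^2\,.
\end{equation*}
We have $\sum(\alpha+\beta)\leq1$ and $\sum(\alpha-\beta)=m^N_x-m^N_y$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|m^N_x-m^N_y|\;\leq\;\sum|\alpha-\beta|\;\leq\;\sqrt{2\mf D_{xy}}\,.
\end{equation}

\begin{lemma}\label{upmicro}
For every $\vp$, we have $\Lambda_N\leq E_{\mu_N}[M_\vp1]$. For every $\psi:V\cup R\to\bb R$ such that $\psi_i=\lambda_i+\frac12\log\frac{\rho_i}{1-\rho_i}$ for $i\in R$,
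\begin{equation}\label{dirichlet}
\sum_{xy}c_{xy}\mf D_{xy}\;\leq\;\sum_{xy}c_{xy}\big(\cosh(\psi_x-\psi_y)-1\big)-\Lambda_N\,.
\end{equation}
\end{lemma}
\begin{proof}
We argue as in the Donsker--Varadhan formula \cite{dv}. Let $\mf r_\vp$ be the right eigenvector of $M_\vp$. Then $\widehat{\mc L}f=\mf r_\vp^{-1}(M_\vp-\Lambda_N)(\mf r_\vp f)$ is a Markov generator with invariant measure $\mu_N$, and $\widehat{\mc L}f/f\geq\widehat{\mc L}\log f$ for $f>0$. Therefore
\begin{equation*}
\Lambda_N\;\leq\;E_{\mu_N}\big[M_\vp h/h\big]\qquad\text{for all }h>0\,.
\end{equation*}
The choice $h=1$ gives the first claim. For the second, take $h=\sqrt{\mu_N}$, and $\vp=\psi$ on $V$. Each pair $(\eta,\eta')$ as above contributes $c_{xy}$ times
\begin{equation*}
2\sqrt{\alpha\beta}\cosh(\psi_x-\psi_y)-\alpha-\beta\;=\;2\sqrt{\alpha\beta}\,\big(\cosh(\psi_x-\psi_y)-1\big)-\big(\sqrt\alpha-\sqrt\beta\big)^2\,.
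\end{equation*}
For edges ending at a reservoir this uses the value of $\psi_i$. Since $\sum2\sqrt{\alpha\beta}\leq1$, we obtain \eqref{dirichlet}.
\end{proof}

\subsection{Compactness and the lower bound}\label{s42}
We regard a function $f_N$ on $G_N$ as a function on the lattice points, and extend it as a constant on each cube $x+[0,1/N)^d$. On that cube, the $k$-th component of $\nabla_Nf_N$ is $N(f_N(x+e_k/N)-f_N(x))$ if this bond is present. In all other cases it is zero. Thus
\begin{equation*}
\int_{\bb R^d}|\nabla_Nf_N|^2\;=\;N^{2-d}\sum_{xy}c_{xy}\big(f_N(x)-f_N(y)\big)^2\,.
\end{equation*}

\begin{lemma}\label{compact}
Let $b\in\bb R^r$.
\begin{enumerate}
\item[(i)] If $f_N=b$ on $R$ and $\nabla_Nf_N$ is bounded in $L^2$, then there is $f\in H(b)$ such that, along a subsequence, $f_N\to f$ in $L^2_{\rm loc}(D)$ and $\nabla_Nf_N\to\mathbf 1_D\nabla f$ weakly in $L^2(\bb R^d)$.
\item[(ii)] Every $f\in H(b)$ is the limit of such a sequence, with strong convergence of the gradients. If $f$ takes values in $[2\eps,1-2\eps]$, one can take $f_N$ with values in $[\eps,1-\eps]$.
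\end{enumerate}
In particular, $N^{2-d}C(G_N)\to C(D)$.
\end{lemma}
\begin{proof}
For large $N$, the graph contains all lattice points and bonds in a given compact subset of $D$. On connected finite unions of cubes in $D$ that contain a ball of $D_1$, the discrete Poincar\'e inequality and the Riesz--Kolmogorov criterion give compactness in $L^2$. Summation by parts identifies the weak limit of the gradients inside $D$. This limit vanishes outside $\overline D$, and $\partial D$ is a null set. Since $D$ is a bounded Lipschitz domain, $\nabla f\in L^2(D)$ implies $f\in H^1(D)$. This proves (i).

If $f$ is smooth on $\bb R^d$, its restriction to the lattice satisfies (ii). The general case follows from Lemma~\ref{density} and a diagonal argument, after composing the approximations with a smooth truncation if necessary. The last assertion follows from (i), (ii) and the weak lower semicontinuity of the norm.
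\end{proof}

\begin{lemma}\label{liminf}
We have $\liminf_NN^{2-d}\mc F_{G_N}\geq\mc F_D\geq-K|C|$, where $K$ depends only on $\rho$.
\end{lemma}
\begin{proof}
Let $I(u)=\inf_{\vp\in H(\lambda)}\mc A(u,\vp)$, which is a concave function of $u$. The minimizer $u_0$ of \eqref{cond} in $H(\rho)$ takes values between $\min\rho_i$ and $\max\rho_i$. Hence
\begin{equation*}
\mc F_D\;\geq\;I(u_0)\;\geq\;-\int_D\frac{|\nabla u_0|^2}{4\chi(u_0)}\;\geq\;-K|C|\,.
\end{equation*}
Considering $(1-\theta)u+\theta u_0$ with $\theta\downarrow0$, we also see that the supremum in \eqref{FD} can be restricted to functions $u$ bounded away from $0$ and $1$.

Fix such a $u$, and take $u^N$ from Lemma~\ref{compact}(ii). By \eqref{quadlow}, $N^{2-d}\mc F_{G_N}$ is at least the minimum over $\vp$ of
\begin{equation*}
N^{2-d}\sum_{xy}c_{xy}\Big\{(u^N_x-u^N_y)(\vp_x-\vp_y)+\min\{\chi(u^N_x),\chi(u^N_y)\}(\vp_x-\vp_y)^2\Big\}\,.
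\end{equation*}
The coefficients of the quadratic term are bounded, are bounded away from zero, and converge locally in measure to $\chi(u)$. Comparison with a fixed smooth function shows that the minimizers have gradients bounded in $L^2$. By Lemma~\ref{compact}(i) and weak lower semicontinuity, the lower limit of the minima is at least $\mc A(u,\vp)$ for some $\vp\in H(\lambda)$. Hence it is at least $I(u)$.
\end{proof}

\subsection{The replacement lemma}\label{s43}
Insert in \eqref{dirichlet} smooth functions $\psi$ of almost minimal Dirichlet energy. By Lemmas~\ref{lowmicro} and~\ref{liminf}, there is $K=K(\rho,\lambda)$ such that
\begin{equation}\label{energy}
\limsup_{N\to\infty}N^{2-d}\sum_{xy}c_{xy}\mf D_{xy}\;\leq\;K|C|\,.
\end{equation}
The next lemma allows us to replace $\mu_N$ by the product of its marginals when bounding \eqref{rowsum} from above. We write $a^-=\max\{-a,0\}$.

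\begin{lemma}\label{replace}
We have
\begin{equation*}
\lim_{N\to\infty}N^{-d}\sum_{xy}c_{xy}\Cov_{\mu_N}\big(\eta(x),\eta(y)\big)^-\;=\;0\,.
\end{equation*}
\end{lemma}
\begin{proof}
Fix $\ell\geq2$. For a bond from $x$ to $y=x+e_k/N$, consider the segment formed by the points $x+je_k/N$, $0\leq j<\ell$. We may assume that these are sites joined by bonds. Indeed, the other bonds of $G_N$ lie within distance $\ell/N$ of $\partial D\cup\bigcup_i\partial D_i$, so there are $o(N^d)$ of them.

Let $\delta_{xy}$ be the sum of $\sqrt{2\mf D_{zw}}$ over the bonds $zw$ of the segment. By \eqref{CS}, swapping the two ends of one of these bonds changes $\mu_N$ by at most $\delta_{xy}$ in total variation. Every permutation of the segment is a product of at most $\ell^2$ such swaps. So $\mu_N$ is within $\ell^2\delta_{xy}$ of its average $\bar\mu$ over these permutations. Under $\bar\mu$, the variance of the number of particles in the segment is non-negative and at most $\ell/4+\ell(\ell-1)\Cov_{\bar\mu}(\eta(x),\eta(y))$. Therefore
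\begin{equation*}
\Cov_{\mu_N}\big(\eta(x),\eta(y)\big)^-\;\leq\;\frac1{4(\ell-1)}+3\ell^2\delta_{xy}\,.
\end{equation*}
By \eqref{energy} and the Cauchy--Schwarz inequality, $N^{-d}\sum_{xy}\delta_{xy}=O(\ell/N)$. Let $N\to\infty$ and then $\ell\to\infty$.
\end{proof}

\subsection{Proofs of Proposition~\ref{limit} and Theorem~\ref{bounds}}\label{s44}

\begin{proof}[Proof of Proposition~\ref{limit}]
Take a subsequence along which $N^{2-d}\Lambda_N$ tends to its upper limit. By \eqref{CS}, \eqref{energy} and Lemma~\ref{compact}(i), we may assume that $m^N$ converges, in the sense of that lemma, to some $m\in H(\rho)$ with $0\leq m\leq1$ and $\int_D|\nabla m|^2\leq2K|C|$.

Let $\vp\in H(\lambda)$ be smooth on $\bb R^d$. On each bond, $\delta:=\vp_x-\vp_y$ is $O(1/N)$, and
\begin{align*}
\omega\big((m^N_x,\vp_x),(m^N_y,\vp_y)\big)&\;=\;(m^N_x-m^N_y)\sinh\delta+(m^N_x+m^N_y-2m^N_xm^N_y)(\cosh\delta-1)\\
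&\;=\;(m^N_x-m^N_y)\,\delta+\chi(m^N_x)\,\delta^2+O\big(N^{-3}+N^{-2}|m^N_x-m^N_y|\big)\,.
\end{align*}
Lemma~\ref{upmicro}, identity \eqref{rowsum} and Lemma~\ref{replace} now give $\limsup_NN^{2-d}\Lambda_N\leq\mc A(m,\vp)$. The function $m$ does not depend on $\vp$, and smooth functions are dense in $H(\lambda)$. Together with Lemmas~\ref{lowmicro} and~\ref{liminf}, this yields
\begin{equation}\label{chain}
\mc F_D\;\leq\;\liminf_{N\to\infty}N^{2-d}\mc F_{G_N}\;\leq\;\limsup_{N\to\infty}N^{2-d}\Lambda_N\;\leq\;\inf_{\vp\in H(\lambda)}\mc A(m,\vp)\;\leq\;\mc F_D\,.
\end{equation}
Since $\mc F_{G_N}\leq\Lambda_N$, both sequences converge to $\mc F_D$. Moreover, $m$ attains the supremum in \eqref{FD}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounds}]
Apply Proposition~\ref{netbounds} to $G_N$, multiply by $N^{2-d}$, and let $N\to\infty$ using \eqref{chain} and Lemma~\ref{compact}.
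\end{proof}

\section{Thin conductors and Proof of Theorems~\ref{rank} and~\ref{three}}\label{s5}

In this section we approximate a network by conductors made of small boxes joined by thin tubes. Such domains are classical in spectral theory, see \cite{kz}. A box behaves like a single vertex because the values of a profile at its exits can be replaced by the average over the box. For the exclusion process with slow bonds, a microscopic replacement of this kind is \cite[Lemma~3.1]{efx}.

\subsection{Boxes and tubes}
Let $G$ be a network drawn in $\bb R^2\subset\bb R^d$ with straight edges and no crossings, and let $\ell_e$ be the length of the edge $e$. Around $e$, place a round cylinder (a strip if $d=2$) whose cross-section has measure $\eps^{d-1}c_e\ell_e$. Around each vertex, place a ball of radius $A\eps$. We fix $A$ so large that the closed cylinders are disjoint outside the balls and meet the spheres transversally. For small $\eps$, the union $D^\eps$ is a Lipschitz domain.

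Cut each cylinder at distance $2A\eps$ from both ends of its edge. This splits $D^\eps$ into \emph{tubes} $T_e$, of length $\ell_e-4A\eps$, and \emph{boxes} $B_x$, $x\in V\cup R$. Each box is a fixed Lipschitz domain scaled by $\eps$. We make $D^\eps$ a conductor by taking the boxes $B_i$, $i\in R$, as its reservoirs.

\begin{proposition}\label{thin}
As $\eps\downarrow0$, we have $\eps^{1-d}C(D^\eps)\to C(G)$ and $\eps^{1-d}\mc F_{D^\eps}\to\mc F_G$.
\end{proposition}
\begin{proof}
For $f\in H^1(D^\eps)$, let $f_x$ be its average over $B_x$. For $e=xy$, let $f_e(s)$, $0\leq s\leq1$, be its averages over the cross-sections of $T_e$, parametrized affinely from $x$ to $y$. By Jensen's inequality,
\begin{equation}\label{jensen}
\eps^{1-d}\int_{T_e}|\nabla f|^2\;\geq\;c_e\int_0^1\dot f_e^{\,2}\,ds\,.
\end{equation}
By the trace and Poincar\'e inequalities and scaling, $|f_e(0)-f_x|^2$ is at most a constant times $\eps^{2-d}\int_{B_x}|\nabla f|^2$. Hence
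\begin{equation}\label{exits}
\int_{D^\eps}|\nabla f|^2=O(\eps^{d-1})\quad\Longrightarrow\quad|f_e(0)-f_x|+|f_e(1)-f_y|=O(\sqrt\eps)\,.
\end{equation}
Test functions that are constant on the boxes and affine along the tubes bound the minimum in \eqref{cond} from above. Estimates \eqref{jensen} and \eqref{exits} give the matching lower bound. This proves the convergence of the conductance matrices.

Take a balanced configuration $p_x=(u_x^*,\vp_x^*)$ of $G$. Define $(u^*,\vp^*)$ on $D^\eps$ to be equal to $p_x$ on $B_x$, and to follow the geodesic $\gamma_{p_xp_y}$ along the tube $T_{xy}$.

Let $u$ be the maximizer given by Proposition~\ref{limit}. Its Dirichlet energy is $O(\eps^{d-1})$, so \eqref{jensen} and \eqref{exits} apply to it. Averaging over cross-sections, and using the concavity of $\chi$ and then \eqref{tanu}, we get
\begin{align*}
\eps^{1-d}\mc F_{D^\eps}&\;\leq\;\eps^{1-d}\mc A(u,\vp^*)\;\leq\;\sum_ec_e\,\mf a(u_e,\vp_e^*)+o(1)\\
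&\;\leq\;\mc F_G+\sum_{x\in V\cup R}(u_x-u_x^*)\sum_yc_{xy}\,\partial_uW(p_x,p_y)+o(1)\,.
\end{align*}
In the last sum, the first factor vanishes for $x\in R$, and the second one vanishes for $x\in V$ because the configuration is balanced.

Conversely, let $\vp$ minimize $\mc A(u^*,\cdot)$ over $H(\lambda)$. Since $\chi(u^*)$ is bounded away from zero and $\mc A(u^*,\vp)\leq\mc A(u^*,\vp^*)$, the Dirichlet energy of $\vp$ is $O(\eps^{d-1})$. The same computation, now with the convexity of the square and \eqref{tanphi}, gives
\begin{equation*}
\eps^{1-d}\mc F_{D^\eps}\;\geq\;\eps^{1-d}\mc A(u^*,\vp)\;\geq\;\sum_ec_e\,\mf a(u_e^*,\vp_e)+o(1)\;\geq\;\mc F_G+o(1)\,.\qedhere
\end{equation*}
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{rank}]
Suppose that the span has dimension at most two, and take $o=p_1$. By Lemma~\ref{main}, $W_o(p_i,p_j)=W(p_i,p_j)$ for all $i,j$, so the two bounds in Theorem~\ref{bounds} coincide. If the span is $\bb R^3$, let $G$ be a star with $r$ legs. By \eqref{strict} and Proposition~\ref{thin}, the identity fails for $D^\eps$ when $\eps$ is small.
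\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
The star with legs $c_1,c_2,c_3$ has conductance matrix $C$, and its value \eqref{FG} is $\mc F_Y$. So (a) follows from Theorem~\ref{bounds} and \eqref{star}.

For (b), let $\theta\in(0,1)$ and $\delta\geq0$. Place the reservoirs at the corners of a triangle, and add a vertex at its centre and at the midpoint of each side. Join the centre to reservoir $i$ with conductance $\theta c_i$, and to each midpoint with conductance $\delta$. Give each half of the side $ij$ the conductance $2(1-\theta)C_{ij}$.

For $\delta=0$, the variables attached to the four new vertices are uncoupled. Each side is a network with two reservoirs, for which the bounds of Proposition~\ref{netbounds} coincide. Hence the conductance matrix is $C$, and
\begin{equation*}
\mc F_G\;=\;\theta\mc F_Y+(1-\theta)\mc F_\triangle\,.
\end{equation*}
Both quantities are continuous as $\delta\downarrow0$. For $\delta>0$, the conductors $D^\eps$ built on this network have connected bulk. Proposition~\ref{thin} and a diagonal argument give (b), with $\kappa=\eps^{1-d}$.

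The strict inequality in (c) is \eqref{strict}. Let $D=D^\eps$ be built on the star, with $\eps$ small. By Proposition~\ref{thin}, $\mc F_D>\sum_{i<j}C_{ij}(D)W(p_i,p_j)$. Build $D'$ on the triangle with conductances $C_{ij}$, with the same $\eps$. Adjust its three cross-sections by factors $1+o(1)$, so that for the tube $ij$ the ratio of cross-section to length is exactly $C_{ij}(D)$. All boxes of $D'$ are reservoirs, so the computations in the proof of Proposition~\ref{thin} hold without error terms. They give $C(D')=C(D)$ and $\mc F_{D'}=\sum_{i<j}C_{ij}(D)W(p_i,p_j)$.
\end{proof}

\section{Planar conductors and Proof of Theorem~\ref{planar}}\label{s6}

We show that $\mc F_D$ is a conformal invariant, and that the conductance matrix of a simple conductor determines its conformal type. The second step rests on the classical relation between harmonic functions on a planar domain and periods of holomorphic differentials on a compact Riemann surface.

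\begin{lemma}\label{conformal}
Let $D$ and $D'$ be simple conductors. Suppose that there is a conformal map from $\Omega$ onto $\Omega'$ that takes $\Gamma_i$ onto $\Gamma_i'$ for every $i$. Then $\mc F_D=\mc F_{D'}$.
\end{lemma}
\begin{proof}
By Carath\'eodory's Theorem, the map extends to a homeomorphism of the closures. Let $H_c(b)$ be the set of bounded, locally Lipschitz functions on $\Omega$ that have finite Dirichlet energy and are equal to $b_i$ near $\Gamma_i$. Extended by $b_i$ on $D\cap\overline{D_i}$, they belong to $H(b)$, and they are dense in $H(b)$ by Lemma~\ref{density}. Composition with the conformal map is a bijection between the classes $H_c(b)$ of the two conductors, and it preserves the Dirichlet energy. By the Poincar\'e inequality, it is then a bijection between the spaces $H(b)$. It preserves the constraint $0\leq u\leq1$ and, since $d=2$, the functional $\mc A$.
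\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
For $r=2$ the result follows from Theorem~\ref{bounds}, so let $r\geq3$. Map $\Omega$ conformally onto the upper half-plane, in such a way that $\Gamma_j$ becomes $[a_{2j-1},a_{2j}]$ with $a_1<\dots<a_{2r}$. Let $X$ be the hyperelliptic Riemann surface $w^2=\prod_k(z-a_k)$, of genus $r-1$. On the half-plane, choose a branch of $w$. It is imaginary on the intervals $\Gamma_j$ and real on the gaps between them.

For a real polynomial $P$ of degree at most $r-2$, let $h=\operatorname{Re}\int P(z)\,dz/w$. This function is harmonic, has finite energy, and is continuous on the closed half-plane, infinity included. It equals a constant $b_j$ on each $\Gamma_j$, and its normal derivative vanishes on the gaps. Flattening $h$ near the values $b_j$ shows that it is a limit of functions in $H_c(b)$. By Green's formula, it is the minimizer in \eqref{cond}, and its outward flux through $\Gamma_j$ is $\sum_{k\neq j}C_{jk}(b_j-b_k)$. By the Cauchy--Riemann equations,
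\begin{equation}\label{periods}
\int_{a_{2j}}^{a_{2j+1}}\frac{P\,dz}w\;=\;b_{j+1}-b_j\,,\qquad\int_{a_{2j-1}}^{a_{2j}}\frac{P\,dz}w\;=\;\sqrt{-1}\,\sum_{k\neq j}C_{jk}(b_j-b_k)\,.
\end{equation}
If all $b_j$ are equal, then $h$ is constant and $P=0$. Counting dimensions, $P\mapsto b$ is an isomorphism onto $\bb R^r$ modulo constants. The polynomials that correspond to the first $r-1$ coordinate vectors thus give a basis of the holomorphic differentials of $X$.

Let $\sigma_k$ be the closed curve in $X$ lying over $[a_k,a_{k+1}]$, for $1\leq k<2r$. These curves generate $H_1(X,\bb Z)$, and their relations and intersection numbers do not depend on the positions of the $a_k$. The periods of our basis over them are twice the numbers in \eqref{periods}, so they depend only on $C$.

Consequently, if $C(D)=C(D')$, the surfaces $X$ and $X'$ have the same period matrix in corresponding symplectic bases. By Theorem~\ref{torelli}, there is a biholomorphism $X\to X'$ that sends the class of each $\sigma_k$ to that of $\pm\sigma_k'$. By Lemma~\ref{hyper}, it descends to a M\"obius map $T$ with $T(a_k)=a'_{\pi(k)}$, where the permutation $\pi$ sends each pair $\{k,k+1\}$ to itself or to its complement. Since $2r\geq6$, the complement is not a pair. Hence $\pi$ fixes all these pairs, and so it is the identity. Thus $T(a_k)=a_k'$ for all $k$. It follows that $T$ preserves the upper half-plane and maps $\Gamma_j$ onto $\Gamma_j'$. Lemma~\ref{conformal} concludes the proof.
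\end{proof}

\section{Appendix}

We list here the quoted results used above. A polynomial is \emph{stable} if it is identically zero or has no zero with all variables in the open upper half-plane. It is \emph{multi-affine} if it has degree at most one in each variable.

\begin{lemma}\label{stable}
\hfill
\begin{enumerate}
\item[(i)] Stability is preserved by products, by giving a real value to a variable, and by limits of polynomials of bounded degree \textup{(see \cite{wa})}.
\item[(ii)] If $f$ is multi-affine and stable, $\tau$ swaps two variables and $s\in[0,1]$, then $(1-s)f+s\,f\circ\tau$ is stable \textup{(\cite[Theorem~4.20]{bbl})}.
\item[(iii)] If $f$ is multi-affine and stable with real coefficients, then $f\,\partial_x\partial_yf\leq\partial_xf\,\partial_yf$ at all real points \textup{(\cite[Theorem~5.6]{br})}.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{density}
The restrictions to $D$ of smooth functions on $\bb R^d$ that are equal to $b_i$ near $\overline{D_i}$ for every $i$ are dense in $H(b)$.
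\end{lemma}
Indeed, after subtracting one such function we may take $b=0$. An element of $H(0)$ extends to a function in $H^1(\bb R^d)$ that vanishes a.e.\ on the Lipschitz domains $D_i$. By \cite[Theorem~5.29]{af}, this extension belongs to $H^1_0(\bb R^d\setminus\bigcup_i\overline{D_i})$.

\begin{theorem}[Torelli's Theorem, see {\cite[Theorem~12.1]{mi}}]\label{torelli}
Suppose that two compact Riemann surfaces of genus at least two have the same period matrix with respect to given symplectic bases of their first homology groups. Then there is a biholomorphism between them that takes the first basis to the second one or to its negative.
\end{theorem}

\begin{lemma}[See {\cite[Chapter~IIIa]{mu}}]\label{hyper}
A biholomorphism between hyperelliptic surfaces of genus at least two descends to a M\"obius map of the sphere that takes branch points to branch points. The group $H_1(X,\bb Z/2\bb Z)$ is naturally identified with the group of even sets of branch points modulo complementation. Under this identification, the curve lying over an arc that joins two branch points, and avoids the others, corresponds to that pair.
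\end{lemma}

\end{document}
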